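\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{exemple}[theo]{Example}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\eu}{\mathbf{eu}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\QG}{\mathfrak{Q}}
\newcommand{\qG}{\mathfrak{q}}
\newcommand{\lG}{\mathfrak{l}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\REF}{Ref}
\DeclareMathOperator{\Hom}{Hom}
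\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Calogero--Moser families in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Calogero--Moser families of every complex reflection group, for all parameters, in characteristic zero and after reduction modulo any prime. The prime may divide the order of the group. The answer is read off from the ordinary character table and its power maps. Over the complex numbers we deduce that the Calogero--Moser hyperplanes are exactly those defined by the factors of the Schur elements of the Hecke algebra. This gives the chamber decomposition of the movable cone for the six groups left open by Bonnaf\'e and Thiel. We also obtain a parallel rule for Rouquier families, which shows precisely how the two kinds of families differ in their dependence on the parameter.
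\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite group generated by reflections of a complex vector space $V$ of dimension $n$. Etingof and Ginzburg \cite{EG} deformed $\CM[V\times V^*]\rtimes W$ into the \emph{rational Cherednik algebras} $\Hb_{t,c}$, where $t$ is a scalar and $c$ is a class function on the reflections. For $t=0$ the spectrum of the center is the \emph{Calogero--Moser space}. Its $\CM^\times$-fixed points correspond to the blocks of a finite-dimensional quotient of $\Hb_{0,c}$, the \emph{restricted} algebra, whose simple modules are labelled by those of $W$ \cite{Gor}. The resulting sets of simple $W$-modules are the \emph{Calogero--Moser families}. Their number drops along finitely many hyperplanes in the parameter space, the \emph{Calogero--Moser hyperplanes} \cite{BR,BST}. Restricted algebras and families are also defined in characteristic $p>0$, and there one may take $t\ne0$ as well \cite{BC,BM}.

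The hyperplanes govern the birational geometry of $(V\times V^*)/W$, as they cut the movable cone of a $\QM$-factorial terminalization into its chambers \cite{Nam,BST}. The families are related to Hecke algebras. Martino \cite{Mar1} conjectured that they are unions of Rouquier families, and Thiel \cite{Thi1} found that the two partitions can differ even at generic parameters.

For the infinite series of reflection groups, the families were studied over $\CM$ in \cite{GM,Bel1,Mar2}, and in characteristic $p\nmid|W|$ in \cite{BM}. For the exceptional groups, Bonnaf\'e and Thiel \cite{BT} computed generators of the center by machine. They obtained the families over $\CM$ except for $G_{16}$--$G_{19}$, $G_{21}$ and $G_{29}$--$G_{37}$, and the hyperplanes except for $G_{16}$--$G_{19}$, $G_{21}$ and $G_{32}$. In this paper we remove the restrictions on both the group and the characteristic.

\subsection{The criterion}
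For $\chi,\psi\in\Irr(W)$ and $j\in\ZM$ we put
\[
a_{\chi,\psi}(j)=\frac1{|W|}\sum_{w\in W}\tr(w^{-j})\,\chi(w)\,\psi(w^{-1}),
\qquad
h_\chi(c)=\sum_{s\in\REF(W)}\det(s)\,c_s\,\frac{\chi(s)}{\chi(1)},
\]
where $\tr$ is the character of $V$. We write $d_{\chi,\psi}=h_\psi-h_\chi$, a linear form in $c$.

To treat all characteristics together, we realize $W$ over a complete discrete valuation ring $R$ of characteristic $0$, with valuation $\val$ and residue field $\kk$ of characteristic $p\ge0$ (see \S\ref{sub:groups}). Given parameters $(t,\bar c)$ over $\kk$, choose a lift $(T,c)$ to $R$ such that $jT\ne d_{\chi,\psi}(c)$ for all $\chi$, $\psi$ and $j\ge1$. For two blocks $B$, $B'$ of $RW$ and $j\ge1$, set
\begin{equation}\label{eq:nu}
\nu_{B,B'}(j)=\sum_{\chi\in B,\ \psi\in B'}\chi(1)\,\psi(1)\,a_{\chi,\psi}(j)\,
\val\bigl(jT-d_{\chi,\psi}(c)\bigr).
\end{equation}

\begin{theo}\label{theo:main}
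Consider the graph whose vertices are the blocks of $RW$, in which $B$ is joined to $B'$ if $\nu_{B,B'}(j)\ne0$ for some $j\ge1$.
\begin{itemize}
\item[(a)] If $t=0$ or $p>0$, then the Calogero--Moser families of $\Hb_{t,\bar c}$ are unions of blocks of $\kk W$, and they are given by the connected components of this graph. It suffices to use $j\le n|W|$ if $t=0$, and $j\le pn|W|$ otherwise.
\item[(b)] If $t\ne0$ and $p=0$, then the connected components are the blocks of category $\OC$.
\end{itemize}
\end{theo}

\subsection{Results and applications}
Call $\chi$ and $\psi$ \emph{adjacent} if $a_{\chi,\psi}(j)\neq0$ for some $j$.
\begin{enumerate}
\item If $t=0$ and $|W|$ is invertible in $\kk$, the families are generated by the adjacent pairs with $d_{\chi,\psi}(\bar c)=0$ (Corollary~\ref{coro:ordinary}). This covers all complex reflection groups over $\CM$.
\item For symmetric groups in any characteristic $p>0$, the families at generic parameters are the $p$-blocks (Corollary~\ref{coro:sym}). When $p$ divides $|W|$, the terms of \eqref{eq:nu} can cancel, and the rule in (1) can fail (Example~\ref{ex:cancel}).
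\item Over $\CM$, the Calogero--Moser hyperplanes are the hyperplanes given by the factors of the Schur elements (Theorem~\ref{theo:hyp}). They are thus determined for every complex reflection group. We list them for $G_{16}$--$G_{22}$ (Theorem~\ref{theo:ico}), and we show that there are $92$ $\QM$-factorial terminalizations for $G_{21}$.
\item Rouquier families are obtained from the generic ones by the rule in (1), restricted to those $j$ for which all $w^j$ are $\ell$-elements for a single prime $\ell$ (Theorem~\ref{theo:rouquier}). This yields a converse to Martino's conjecture relative to the generic families, and reduces the conjecture itself to generic parameters.
\end{enumerate}

Some things are not done here. We do not prove the generic case of Martino's conjecture. We do not treat groups in characteristic $p$ whose representation has no lift to characteristic $0$. Finally, we have not written out the hyperplanes of $G_{32}$, nor counted the chambers for $G_{16}$--$G_{19}$ and $G_{32}$.

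The proof starts from the deformed de Rham complex of Dunkl and Opdam \cite{DO}. We show that \eqref{eq:nu} is the Euler characteristic of its torsion cohomology. This is the way Andersen and Kulkarni \cite{AK} view Jantzen's sum formula for reductive groups. The idea of recovering blocks from a sum formula is taken from Lyle and Mathas \cite{LM}.

\section{Rational Cherednik algebras and their reductions}

\subsection{Groups and parameters}\label{sub:groups}
Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, normalized by $\val(\pi)=1$, and with algebraically closed residue field $\kk$ of characteristic $p\ge0$. Let $V_R$ be a free $R$-module of rank $n$ and let $W\subset\GL(V_R)$ be a finite group. We assume that the fraction field $F$ has characteristic $0$ and contains the $|W|$-th roots of unity. We write $V=\kk\otimes V_R$.

Every complex reflection group has such a realization for every algebraically closed $\kk$, because it is defined over a number field. For $\kk=\CM$ we take $R=\CM[[\pi]]$. In Sections~2 and~3, the group $W$ need not be generated by reflections, and it need not act faithfully on $V$.

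Let $\REF(W)$ be the set of elements whose fixed space in $F\otimes V_R$ is a hyperplane, and let $\e=\det$. We write $\chi,\psi$ for elements of the set $\Irr(W)$ of irreducible characters over $F$, and $\sigma,\tau$ for simple $\kk W$-modules. The block idempotents $e_B$ of $RW$ partition both sets.

We fix $T\in R$ and a class function $c:\REF(W)\to R$, with reductions $t$ and $\bar c$, such that
\begin{equation}\label{eq:adm}
jT\ne d_{\chi,\psi}(c)\qquad\text{for all $\chi,\psi\in\Irr(W)$ and $j\ge1$.}
\end{equation}
Every $(t,\bar c)$ has such a lift, since $\pi R$ is uncountable.

\subsection{The algebra}
Let $\Hb_R$ be the quotient of $\mathrm{T}(V_R\oplus V_R^*)\rtimes W$ by the relations
\begin{equation}\label{eq:rel}
[x,x']=[y,y']=0,\qquad
[y,x]=T\la y,x\ra+\sum_{s\in\REF(W)}\e(s)c_s\la y,x-s(x)\ra\,s
\end{equation}
for $x,x'\in V_R^*$ and $y,y'\in V_R$. This is the normalization of \cite{BR,BT}. We put $\Hb=\Hb_{t,\bar c}=\kk\otimes\Hb_R$, and we grade both algebras by $\deg x=1$, $\deg y=-1$ and $\deg w=0$.

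Multiplication $S(V_R^*)\otimes RW\otimes S(V_R)\to\Hb_R$ is bijective: it is onto by \eqref{eq:rel}, and it is injective over $F$ by \cite[Theo.~1.3]{EG}. Let $\alpha_s\in V_R^*\setminus\pi V_R^*$ vanish on the hyperplane of $s$. By induction on the degree of $f\in S(V_R^*)$,
\begin{equation}\label{eq:dunkl}
[y,f]=T\,\partial_yf+\sum_{s\in\REF(W)}\e(s)c_s\la y,\alpha_s\ra\,\frac{f-s(f)}{\alpha_s}\,s .
\end{equation}

Let $(x_a)$ and $(y_a)$ be dual bases. The central element $z=\sum_s\e(s)c_s s$ of $RW$ acts on $\chi$ by $h_\chi(c)$. The \emph{Euler element} $\eu=\sum_ax_ay_a+z$ satisfies $[\eu,x]=Tx$.

\subsection{Standard modules}
All our graded $\Hb$-modules are bounded below and finite-dimensional in each degree. We write $M\la a\ra$ for $M$ with degrees raised by $a$.

For a $W$-module $E$ over $R$, $F$ or $\kk$, let $\Delta(E)$ be the module induced from $E$ with the $y$'s acting by zero. Its degree $m$ part is $S^m(V_R^*)\otimes E$, and $\Delta$ is exact. The Euler element acts on $\Delta(\chi)_m$ by $h_\chi(c)+mT$.

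The module $\Delta(\sigma)$ has a unique simple graded quotient $L(\sigma)$, and every simple graded module is some $L(\sigma)\la a\ra$. Let $\nabla(\sigma)$ be the graded module coinduced from $\sigma$ with the $x$'s acting by zero. Then $\nabla(\sigma)_m=\Hom_\kk(S^m(V),\sigma)$, and the graded socle of $\nabla(\sigma)$ is $L(\sigma)$.

Given $M$ and $m$, induction on $\dim M_{\le m}$ produces a finite filtration of $M$ whose factors are simple or vanish in degrees $\le m$. The multiplicities $[M:L(\tau)\la a\ra]$ are determined by the classes of the $M_i$ in the Grothendieck group of $\kk W$, because $L(\tau)_0=\tau$. Since $S^m(V^*)$ and $S^m(V)^*$ have the same Brauer character, we get
\begin{equation}\label{eq:same}
[\Delta(\sigma):L(\tau)\la a\ra]=[\nabla(\sigma):L(\tau)\la a\ra].
\end{equation}

\subsection{Restricted algebras and families}
Assume that $t=0$ or $p>0$. Let $I$ be the ideal of $\Hb$ generated by the homogeneous invariants of positive degree in $S(V^*)$ and $S(V)$ if $t=0$, and by their $p$-th powers otherwise. These generators are central, by \eqref{eq:dunkl} and its analogue for $S(V)$.

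The \emph{restricted algebra} $\overline\Hb=\Hb/I$ is finite-dimensional and graded, and its simple modules are the $L(\sigma)$. Its blocks define the \emph{Calogero--Moser families}. We put $\overline\Delta(E)=\Delta(E)/I\Delta(E)$.

Each $I^r\Delta(\sigma)/I^{r+1}\Delta(\sigma)$ is a quotient of a sum of modules $\overline\Delta(\sigma)\la a\ra$ with $a\ge r$. Hence every composition factor of $\Delta(\sigma)$ is a non-negative shift of one of $\overline\Delta(\sigma)$. Moreover, $x\in V^*$ is a root of $\prod_w(X-w(x))$. So $\overline\Delta(\sigma)$ vanishes in degrees above $n|W|$ if $t=0$, and above $pn|W|$ otherwise.

\begin{lem}\label{lem:blocks}
Let $\approx$ be the equivalence relation generated by the following rule: $\sigma\approx\tau$ if $\sigma$ and $\tau$ lie in the same block of $\kk W$, or if $[\Delta(\sigma):L(\tau)\la a\ra]\ne0$ for some $a$. Its classes are the Calogero--Moser families if $t=0$ or $p>0$, and the blocks of category $\OC$ otherwise.
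\end{lem}

\begin{proof}
Assume that $t=0$ or $p>0$, and let $P$ be the projective cover of $\sigma$. The module $\overline\Delta(P)$ is generated by its degree $0$ part $P$, so it is indecomposable as a graded module. The block idempotents of $\overline\Hb$ have degree $0$, so $\overline\Delta(P)$ lies in one block. Its composition factors include those of $\overline\Delta(\sigma)$, and $L(\tau)$ for each composition factor $\tau$ of $P$. Thus each class is contained in a family.

Conversely, blocks are generated by non-split graded extensions
\[
0\to L(\tau)\la a\ra\to M\to L(\sigma)\to0 .
\]
If $a>0$, then $M$ is generated by $M_0=\sigma$, so it is a quotient of $\Delta(\sigma)$. If $a<0$, then $M$ embeds in $\nabla(\tau)\la a\ra$, and \eqref{eq:same} applies. If $a=0$, then $M_0$ is a non-split extension of $\kk W$-modules, since a complement to $\tau$ would generate a complement to $L(\tau)$. In each case $\sigma\approx\tau$.

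If $t\ne0$ and $p=0$, the objects of $\OC$ can be graded by means of the generalized eigenvalues of $\eu$. The same argument then applies with $\Delta$ in place of $\overline\Delta$.
\end{proof}

\section{Families}

\subsection{Two differentials}
For a graded module $M$ over $\Hb_R$ we put
\[
C^i_j(M)=\Lambda^i(V_R^*)\otimes M_{j-i},
\]
with the diagonal action of $W$. Let $\xi_a$ be exterior multiplication by $x_a$, and let $\iota_a$ be contraction with $y_a$. The maps
\[
\partial=\sum_a\xi_a\otimes y_a:C^i_j\to C^{i+1}_j,\qquad
\kappa=\sum_a\iota_a\otimes x_a:C^i_j\to C^{i-1}_j
\]
commute with $W$ and have square zero. Cohomology always refers to $\partial$.

If $j\ge1$, then $\kappa$ is exact on $C_j(\Delta(E))$, since this is a Koszul complex. Dually, $\partial$ is exact on $C_j(\nabla(\sigma))$. The next identity goes back to \cite{DO}.

\begin{lem}\label{lem:homotopy}
On the $\psi$-isotypic part of $C_j(\Delta(\chi))$ we have $\partial\kappa+\kappa\partial=jT-d_{\chi,\psi}(c)$.
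\end{lem}

\begin{proof}
Since $\xi_a\iota_b+\iota_b\xi_a=\delta_{a,b}$, we have
\[
\partial\kappa+\kappa\partial=\sum_{a,b}\xi_a\iota_b\otimes[y_a,x_b]+1\otimes(\eu-z).
\]
The operator $\sum_{a,b}\la y_a,x_b-s(x_b)\ra\xi_a\iota_b$ is the derivation of the exterior algebra which extends $1-s$. As $1-s$ has rank one, this derivation is $1-\Lambda(s)$. By \eqref{eq:rel}, we obtain on $C^i_j$
\[
\partial\kappa+\kappa\partial=iT+1\otimes\eu-\sum_s\e(s)c_s\,\Lambda(s)\otimes s .
\]
On the $\psi$-isotypic part this is $iT+h_\chi(c)+(j-i)T-h_\psi(c)$.
\end{proof}

\begin{prop}\label{prop:euler}
Let $j\ge1$ and $E=e_{B'}C_j(\Delta(RWe_B))$. Then the cohomology of $E$ has finite length, and
\[
\nu_{B,B'}(j)=\sum_i(-1)^{i-1}\length H^i(E).
\]
\end{prop}

\begin{proof}
Let $D=\partial\kappa+\kappa\partial$ and $Z^i=E^i\cap\Ker\kappa=\kappa(E^{i+1})$. By Lemma~\ref{lem:homotopy} and \eqref{eq:adm}, $D$ is injective. On $Z^{i-1}$ we have $\kappa\partial=D$. Hence $\partial$ is injective on $Z^{i-1}$, and $Z^i\cap\partial Z^{i-1}=0$.

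The modules $E'^i=Z^i\oplus\partial Z^{i-1}$ therefore form an acyclic subcomplex. Moreover $\kappa$ induces an isomorphism $E^i/E'^i\simeq Z^{i-1}/DZ^{i-1}$. So $E$ has the cohomology of the finite length complex $E/E'$, and
\[
\sum_i(-1)^{i-1}\length H^i(E)=\sum_i(-1)^i\val\det(D|_{Z^i}).
\]

We compute the right-hand side over $F$. There $E$ is the sum, over $\chi\in B$ and $\psi\in B'$, of $\chi(1)$ copies of the $\psi$-isotypic part $E_{\chi,\psi}$ of $C_j(\Delta(\chi))$. On this part $D=jT-d_{\chi,\psi}(c)$. Since $\dim E^i_{\chi,\psi}=\dim Z^i_{\chi,\psi}+\dim Z^{i-1}_{\chi,\psi}$, we have
\[
\sum_i(-1)^i\dim Z^i_{\chi,\psi}=\sum_i(-1)^{i-1}\,i\,\dim E^i_{\chi,\psi}=\psi(1)\,a_{\chi,\psi}(j).
\]
The last equality is Newton's identity: the virtual module $\sum_i(-1)^{i-1}i\,\Lambda^i(V_R^*)\otimes S^{j-i}(V_R^*)$ has character $w\mapsto\tr(w^{-j})$.
\end{proof}

\subsection{The first singular vectors}
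An Euler characteristic may vanish by cancellation. We show that this does not happen in the first degree where there is any cohomology.

Let $X$ be a set of simple $\kk W$-modules which is a union of blocks. Let $j(X)$ be the least $a$ such that $[\Delta(\sigma):L(\tau)\la a\ra]\ne0$ for some $\sigma\in X$ and $\tau\notin X$. We put $j(X)=\infty$ if there is no such $a$. Note that $j(X)\ge1$.

\begin{prop}\label{prop:first}
Let $B$ run over the blocks inside $X$, and $B'$ over the blocks outside $X$.
\begin{itemize}
\item[(a)] If $1\le j<j(X)$, then all $\nu_{B,B'}(j)$ vanish.
\item[(b)] If $j=j(X)<\infty$, then all $\nu_{B,B'}(j)$ are non-negative, and at least one is positive.
\end{itemize}
\end{prop}

\begin{proof}
Let $e=\sum_{B'}e_{B'}$. For a graded $\Hb$-module $M$, put $K^i_j(M)=eH^i(C_j(M))$. Short exact sequences of modules give long exact sequences. The groups $K^i_j(M)$ vanish if $M_{\le j}=0$, and also if $M=\nabla(\sigma)$ with $\sigma\in X$.

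\emph{Step 1.} We prove by induction on $j\le j(X)$ that, for $\sigma\in X$,
\begin{equation}\label{eq:KL}
K^i_j(L(\sigma))=0\quad\text{unless $i=1$ and $j=j(X)$.}
\end{equation}
Let $M$ be either $\nabla(\sigma)/L(\sigma)$ or the kernel of $\Delta(\sigma)\to L(\sigma)$. Consider a composition factor $L(\tau)\la a\ra$ of $M$ with $a\le j$; necessarily $a\ge1$.

If $\tau\in X$, then $K^i_j(L(\tau)\la a\ra)=K^i_{j-a}(L(\tau))=0$ by induction. If $\tau\notin X$, then $a=j=j(X)$, by the definition of $j(X)$ and \eqref{eq:same}. In this case $C_j(L(\tau)\la a\ra)$ is the module $\tau$, placed at $i=0$.

Hence $K^i_j(M)=0$ unless $i=0$ and $j=j(X)$. Moreover $K^0_{j(X)}(M)\neq0$ as soon as a factor of the second kind occurs. Taking $M=\nabla(\sigma)/L(\sigma)$, we have $K^i_j(L(\sigma))\simeq K^{i-1}_j(M)$, and \eqref{eq:KL} follows.

\emph{Step 2.} Now take for $M$ the kernel of $\Delta(\sigma)\to L(\sigma)$. For $j\le j(X)$ we find that $K^i_j(\Delta(\sigma))=0$ unless $j=j(X)$ and $i\in\{0,1\}$. The same then holds for $\Delta(\kk We_B)$, which is filtered by such modules.

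If $j(X)$ is finite, then $K^0_{j(X)}(M)\ne0$ for some $\sigma\in X$. Let $B$ be the block of this $\sigma$. We have $M\subset\Delta(\sigma)\subset\Delta(\kk We_B)$, and $K^0_j$ is left exact. So $K^0_{j(X)}(\Delta(\kk We_B))\ne0$.

\emph{Step 3.} Let $1\le j\le j(X)$ and let $E$ be as in Proposition~\ref{prop:euler}. It is a complex of free $R$-modules with torsion cohomology, so $H^0(E)=0$. Since $H^i(E)/\pi H^i(E)$ embeds in $H^i(E/\pi E)$, Step~2 gives $H^i(E)=0$ for $i\ge2$. Thus
\[
\nu_{B,B'}(j)=\length H^1(E).
\]
The kernel of $\pi$ on $H^1(E)$ is $H^0(E/\pi E)=e_{B'}K^0_j(\Delta(\kk We_B))$. Both statements now follow from Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
If $X$ is a class of $\approx$, then $j(X)=\infty$. By Proposition~\ref{prop:first}(a), no edge of the graph joins two different classes.

If $X$ comes from a connected component, then Proposition~\ref{prop:first}(b) forces $j(X)=\infty$. As this holds for every component, each class lies in a single component. We conclude by Lemma~\ref{lem:blocks}.

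Finally, suppose that $t=0$ or $p>0$. A finite $j(X)$ is at most the top degree of the modules $\overline\Delta(\sigma)$. So the second part of the argument uses only the stated values of $j$.
\end{proof}

\subsection{The non-modular case}
The linear forms $d_{\chi,\psi}$ have coefficients in $R$. Let $\bar d_{\chi,\psi}$ be their reductions. When $|W|$ is invertible in $\kk$, we identify simple $\kk W$-modules with elements of $\Irr(W)$.

\begin{coro}\label{coro:ordinary}
Assume that $|W|$ is invertible in $\kk$.
\begin{itemize}
\item[(a)] For $t=0$, the families are generated by the adjacent pairs with $\bar d_{\chi,\psi}(\bar c)=0$.
\item[(b)] For $t=1$ and $p>0$, they are generated by the adjacent pairs with $\bar d_{\chi,\psi}(\bar c)\in\FM_p$.
\item[(c)] For $t=1$ and $p=0$, the blocks of $\OC$ are generated by the pairs for which $j=\bar d_{\chi,\psi}(\bar c)$ is an integer and $a_{\chi,\psi}(j)\ne0$.
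\item[(d)] The Calogero--Moser hyperplanes are the kernels of the non-zero forms $\bar d_{\chi,\psi}$ with $\chi$ and $\psi$ adjacent.
\end{itemize}
\end{coro}

\begin{proof}
The blocks of $RW$ are singletons. So $\nu_{\chi,\psi}(j)\neq0$ if and only if $a_{\chi,\psi}(j)\ne0$ and $\bar d_{\chi,\psi}(\bar c)=jt$.

The function $a_{\chi,\psi}$ has period $|W|$. This gives (a), and also (b) by the Chinese remainder theorem. For (c), note that $a_{\psi,\chi}(-j)=a_{\chi,\psi}(j)$ and $a_{\chi,\psi}(0)=n\delta_{\chi,\psi}$.

Outside the hyperplanes in (d), the families are generated by the adjacent pairs with $\bar d_{\chi,\psi}=0$. The reduction of the form $h_\chi$ is constant on each of these generic families. On any of the hyperplanes, two generic families with different forms merge. This proves (d).
\end{proof}

\subsection{Examples in the modular case}

\begin{coro}\label{coro:sym}
Let $W=\mathfrak S_n$ act on $R^n$, and let $p>0$ be arbitrary. If $t=0$ and $\bar c\ne0$, or if $t=1$ and $\bar c\notin\FM_p$, then the Calogero--Moser families are the blocks of $\kk\mathfrak S_n$.
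\end{coro}

\begin{proof}
We have $\tr(w^{-j})=\sum_{m\mid j}m\,r_m(w)$, where $r_m(w)$ is the number of $m$-cycles of $w$. On symmetric functions, multiplication by $mr_m$ is the operator $p_mp_m^\perp$. So, by the Murnaghan--Nakayama rule, adjacent partitions differ by removing one rim hook and adding another of the same length $m$.

The contents of these two hooks are intervals of integers which differ by a shift $\delta$, and $d_{\chi,\psi}(c)=\pm cm\delta$. If $p$ divides $m\delta$, the two partitions have the same multiset of $p$-residues, so they lie in the same block. Otherwise $jT\mp cm\delta$ is a unit. Hence $\nu_{B,B'}(j)=0$ whenever $B\ne B'$.
\end{proof}

\begin{exemple}\label{ex:cancel}
Let $W=G(3,1,2)$ and $p=2$. The six linear characters form three blocks of size two; let $B\ne B'$ be two of them. The numbers $a_{\chi,\psi}(j)$, for $\chi\in B$ and $\psi\in B'$, vanish unless $j$ lies in one even class modulo $6$. On that class they are $1,1,-1,-1$.

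The corresponding values of $d_{\chi,\psi}(c)$ are $2\delta,\ 2\delta,\ 2\delta+6c_0,\ 2\delta-6c_0$. Here $c_0$ is the parameter of the reflections of order $2$, and $\delta$ is a linear form in the other parameters. Writing $u=jT/2-\delta$, we get
\[
\nu_{B,B'}(j)=2\val(u)-\val(u^2-9c_0^2).
\]
All four elements $jT-d_{\chi,\psi}(c)$ vanish in $\kk$, whatever the parameters. Nevertheless, for $t=0$ and generic $\bar c$ there is no edge between $B$ and $B'$.
\end{exemple}

\section{Applications in representation theory}

From now on $\kk=\CM$ and $W$ is generated by reflections. All parameters are complex.

\subsection{Hecke algebras}
Let $\Omega$ be an orbit of reflecting hyperplanes, and let $e_\Omega$ be the order of the pointwise stabilizer $W_H$ of $H\in\Omega$. Let $\aleph$ be the set of pairs $(\Omega,r)$ with $r\in\ZM/e_\Omega\ZM$. As in \cite{BT}, an element $k\in\CM^\aleph$ defines the parameter $c_s=\sum_r\e(s)^{r-1}k_{\Omega,r}$, where $V^s\in\Omega$. Every parameter arises in this way, and we regard linear forms in $c$ as linear forms in $k$.

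Let $m^\chi_{\Omega,r}$ be the multiplicity of $\e^{-r}$ in the restriction of $\chi$ to $W_H$. Then
\begin{equation}\label{eq:dk}
d_{\chi,\psi}(k)=\sum_{(\Omega,r)}e_\Omega|\Omega|
\Bigl(\frac{m^\psi_{\Omega,r}}{\psi(1)}-\frac{m^\chi_{\Omega,r}}{\chi(1)}\Bigr)k_{\Omega,r}.
\end{equation}
The coefficients are rational, and they are algebraic integers because they come from central characters. So $d_{\chi,\psi}\in\ZM^\aleph$.

Let $N=2|W|$ and $\zeta=\exp(\pm2\pi i/N)$, where the sign is fixed in (H2) below. Put $A=\ZM[\zeta][v_{\Omega,r}^{\pm1}]$. The \emph{generic Hecke algebra} $\HC$ is the quotient of the group algebra over $A$ of the braid group by the relations
\[
\prod_r\bigl(\mathbf s_H-\exp(-2\pi ir/e_\Omega)\,v_{\Omega,r}^N\bigr)=0,
\]
where $\mathbf s_H$ is a braid reflection around $H\in\Omega$. We use three known facts.

\begin{itemize}
\item[(H1)] The algebra $\HC$ is free of rank $|W|$ and symmetric (see \cite{CCPP} and the references there). It is split semisimple over the fraction field of $A$ \cite{Mal1}. The specialization $v\mapsto1$ labels its irreducible characters by $\Irr(W)$.

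\item[(H2)] Let $v=\exp(\pm2\pi ik/N)$, the sign depending only on the convention for monodromy. There is a quotient functor $\mathrm{KZ}$ from category $\OC$ of $\Hb_{1,k}$ to the modules over the specialization $\HC_v$, and it induces a bijection on blocks \cite[\S5]{GGOR}. The character of $\mathrm{KZ}(\Delta(\chi))$ is the specialization of the character labelled $\chi$; this follows by analytic continuation from $k=0$.

\item[(H3)] For a prime ideal $\QG$ of $A$, call \emph{$\QG$-blocks} the minimal non-empty subsets of $\Irr(W)$ whose central idempotent lies in $A_\QG\HC$. These idempotents specialize to the block idempotents of $\HC$ over any extension of the residue field of $\QG$ \cite{Chl,Thi2}. Since $A$ is normal and $\HC$ is free, the $\QG$-blocks are generated by the $\qG$-blocks for the primes $\qG\subset\QG$ of height one.
\end{itemize}

\begin{prop}\label{prop:hecke}
Let $v\in(\CM^\times)^\aleph$. The blocks of $\HC_v$ are generated by the pairs $(\chi,\psi)$ such that $v^{d_{\chi,\psi}}=\zeta^j$ and $a_{\chi,\psi}(j)\ne0$ for some $j\in\ZM$. The algebra $\HC_v$ is semisimple if and only if there is no such pair with $d_{\chi,\psi}\ne0$.
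\end{prop}

\begin{proof}
Write $v$ as in (H2). Then $v^{d_{\chi,\psi}}=\zeta^j$ means that $d_{\chi,\psi}(k)\in j+N\ZM$. So the first claim follows from Corollary~\ref{coro:ordinary}(c). A pair as in the statement with $d_{\chi,\psi}=0$ has $N\mid j$, hence $\chi=\psi$.

If all blocks are singletons, then $\OC$ is semisimple, and so is its quotient. Conversely, if $\HC_v$ is semisimple, it has $|\Irr(W)|$ blocks by Tits' deformation theorem.
\end{proof}

\subsection{Rouquier families}
Let $k\in\ZM^\aleph$, and consider the specialization $A\to\ZM[\zeta][q^{\pm1}]$ given by $v\mapsto q^k$. For a maximal ideal $\lG$ of $\ZM[\zeta]$, let $\QG_\lG$ be the preimage of $\lG\,\ZM[\zeta][q^{\pm1}]$.

The \emph{Rouquier families} of this specialization are generated by the $\QG_\lG$-blocks for all $\lG$. The \emph{generic} Rouquier families are generated by the $\lG A$-blocks \cite[Ch.~4]{Chl}. Because of the sign in our Hecke relations, the former are the Rouquier $k^\sharp$-families of \cite{BT}, which are the ones in Martino's conjecture.

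For a prime number $\ell$, call $\chi$ and $\psi$ \emph{$\ell$-adjacent} if $a_{\chi,\psi}(j)\ne0$ for some $j$ such that $w^j$ is an $\ell$-element for every $w\in W$.

\begin{theo}\label{theo:rouquier}
Let $k\in\ZM^\aleph$, and let $\mathcal P_k$ be the set of pairs with $d_{\chi,\psi}\ne0$ and $d_{\chi,\psi}(k)=0$.
\begin{itemize}
\item[(a)] The Rouquier families at $k$ are generated by the generic Rouquier families and the pairs in $\mathcal P_k$ which are $\ell$-adjacent for some prime $\ell$.
\item[(b)] The Calogero--Moser families at $k$ are generated by the generic Calogero--Moser families and the adjacent pairs in $\mathcal P_k$.
\item[(c)] Let $q\in\CM$ be transcendental. The Calogero--Moser families at $k$ are also generated by the generic ones and the blocks of the algebras $\HC_{\xi q^k}$, where $\xi$ runs over all tuples of roots of unity.
\end{itemize}
In particular, Martino's conjecture holds for all $k\in\ZM^\aleph$ if and only if it holds generically.
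\end{theo}

\begin{proof}
(a) Fix $\lG$ above $\ell$. By (H3) we have to examine the primes $\qG\subset\QG_\lG$ of height one. One of them is $\lG A$. Any other meets $\ZM[\zeta]$ trivially, so it is the kernel of evaluation at some complex point. By Proposition~\ref{prop:hecke}, its blocks are generated by the pairs with
\[
d=d_{\chi,\psi}\ne0,\qquad a_{\chi,\psi}(j)\ne0,\qquad v^d-\zeta^j\in\qG .
\]
Now $v^d-\zeta^j$ belongs to $\QG_\lG$ if and only if $q^{d(k)}\equiv\zeta^j$ modulo $\lG$. This happens exactly when $d(k)=0$ and the order of $\zeta^j$ is a power of $\ell$. So the pairs above lie in $\mathcal P_k$ and are $\ell$-adjacent.

Conversely, take an $\ell$-adjacent pair in $\mathcal P_k$, with $j$ as in the definition. After changing $j$ modulo the exponent of $W$, we may assume that the order of $\zeta^j$ is a power of $\ell$. Then $v^d-\zeta^j$ is an element of $\QG_\lG\setminus\lG A$. By Krull's principal ideal theorem it lies in a prime $\qG\subset\QG_\lG$ of height one, and $\qG\neq\lG A$. So $\chi$ and $\psi$ are in the same $\qG$-block.

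(b) This is Corollary~\ref{coro:ordinary}(a).

(c) Let $d\ne0$. The number $\xi^dq^{d(k)}$ is a root of unity only if $d(k)=0$. In that case it takes every root of unity as a value when $\xi$ varies. Now apply Proposition~\ref{prop:hecke} and (b).
\end{proof}

\begin{exemple}
Let $W$ be cyclic of order $6$, acting on a line. The characters $1$ and $\e$ are adjacent, but only through integers $j$ prime to $6$. At a general point of the hyperplane $d_{1,\e}=0$ they form one Calogero--Moser family and two Rouquier families.
\end{exemple}

\section{Applications in birational geometry}

\subsection{The hyperplanes}
The mean of $a_{\chi,\psi}$ over a period is
\[
b_{\chi,\psi}=\frac1{|W|}\sum_{w\in W}\dim(V^w)\,\chi(w)\,\psi(w^{-1}).
\]

\begin{theo}\label{theo:hyp}
For a hyperplane $\mathcal L$ of $\CM^\aleph$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mathcal L$ is a Calogero--Moser hyperplane.
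\item[(ii)] $\mathcal L=\Ker d_{\chi,\psi}$ for a pair with $b_{\chi,\psi}\ne0$.
\item[(iii)] Some Schur element of $\HC$ is divisible, over $\CM$, by a binomial $v^m-\xi$, where $\xi\in\CM^\times$ and $m\in\ZM^\aleph$ is an equation of $\mathcal L$.
\end{itemize}
\end{theo}

\begin{proof}
If $b_{\chi,\psi}\ne0$, the pair is adjacent. So (ii) implies (i), by Corollary~\ref{coro:ordinary}(d).

Assume (i), and let $m$ be a rational equation of $\mathcal L$. Choose an adjacent pair with $d_{\chi,\psi}=\rho m$ and $\rho>0$ minimal. Let $j\ge1$ be such that $a_{\chi,\psi}(j)\neq0$. Choose $k$ with $d_{\chi,\psi}(k)=j$, and with $d_{\chi',\psi'}(k)\notin\ZM$ whenever $d_{\chi',\psi'}$ is not a multiple of $m$. Take $t=1$.

Suppose that $\nu_{\chi,\psi'}(j')\ne0$ for some $\psi'$ and $j'\ge1$. Then $d_{\chi,\psi'}=\rho'm$ and $j'=\rho'j/\rho$, so $j'\ge j$ by minimality. Proposition~\ref{prop:first}, applied to $X=\{\chi\}$, now shows that $j(X)=j$ and that $a_{\chi,\psi}(j)>0$. Thus $a_{\chi,\psi}$ is non-negative and not identically zero. Hence $b_{\chi,\psi}>0$, which gives (ii).

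The algebra $\HC_v$ fails to be semisimple exactly when a Schur element vanishes at $v$ \cite[Theo.~7.4.7]{GP}. By Proposition~\ref{prop:hecke}, this locus is the union of the hypersurfaces $v^{d_{\chi,\psi}}=\zeta^j$ with $d_{\chi,\psi}\ne0$ and $a_{\chi,\psi}(j)\ne0$. Comparing irreducible components and using Corollary~\ref{coro:ordinary}(d), we see that (i) and (iii) are equivalent.
\end{proof}

The Schur elements are known in factorized form for all groups; see \cite{Chl}, and \cite{Mal2} for $G_{32}$. By \cite{Nam} and \cite[Theo.~1.2]{BST}, Theorem~\ref{theo:hyp} therefore determines the chamber decomposition of the movable cone for every $W$. The $\QM$-factorial terminalizations of $(V\times V^*)/W$ correspond to the real chambers of the arrangement modulo the group $\prod_\Omega\mathfrak S_{e_\Omega}$, which permutes the indices $r$ \cite{Bel2}.

\subsection{The icosahedral groups}
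The group $G_{19}$ has order $3600$ and a cyclic center $Z$ of order $60$. It has three orbits of reflecting lines, of sizes $30$, $20$, $12$, with $e_\Omega=2$, $3$, $5$. We write a linear form in $k$ as its vector of coefficients in $\ZM^2\times\ZM^3\times\ZM^5$.

Each of the groups $G_{16}$--$G_{22}$ is the subgroup of $G_{19}$ generated by the reflections of certain orders. Its product with $Z$ is $G_{19}$.

\begin{theo}\label{theo:ico}
The Calogero--Moser hyperplanes of $G_{19}$ are the $14$ hyperplanes $k_{\Omega,r}=k_{\Omega,r'}$, together with the $\mathfrak S_2\times\mathfrak S_3\times\mathfrak S_5$-orbits of the following ones.
\[
\begin{array}{|c|l|l|l|c|}
\hline
\text{levels}& e_\Omega=2&e_\Omega=3&e_\Omega=5&\text{orbit size}\\ \hline
1,2&1,-1&1,-1,0&1,-1,0,0,0&120\\
1,3&1,-1&2,-1,-1&2,-1,-1,0,0&180\\
1,4&2,-2&2,-1,-1&3,-1,-1,-1,0&120\\
2,4&0,0&0,1,-1&1,1,-1,-1,0&90\\
1,5&2,-2&3,-2,-1&4,-1,-1,-1,-1&60\\
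2,5&-1,1&1,1,-2&3,3,-2,-2,-2&60\\
1,6&3,-3&4,-2,-2&4,-1,-1,-1,-1&30\\
2,6&0,0&1,1,-2&1,2,-1,-1,-1&60\\
3,6&1,-1&0,0,0&0,1,1,-1,-1&30\\ \hline
\end{array}
\]
The hyperplanes of the other groups are obtained by deleting the coordinates of the missing orders and discarding zero vectors. Their numbers are as follows.
\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
W&G_{16}&G_{17}&G_{18}&G_{19}&G_{20}&G_{21}&G_{22}\\ \hline
\text{orders}&5&2,5&3,5&2,3,5&3&2,3&2\\
\text{hyperplanes}&110&236&463&764&12&43&1\\ \hline
\end{array}
\]
\end{theo}

The value for $G_{20}$ agrees with \cite{BT}. The relation between $G_{19}$ and the root system $E_8$ used below is well known; see for instance \cite{ER}.

\begin{proof}
Let $Q$ be the lattice of vectors $\alpha\in\ZM^2\times\ZM^3\times\ZM^5$ whose three parts have the same sum. Call this sum the \emph{level} $|\alpha|$, and put $(\alpha,\beta)=\alpha\cdot\beta-|\alpha||\beta|$. The differences of consecutive unit vectors in each part, together with the first vector in the next table, form a basis of $Q$. Up to signs, its Gram matrix is the Cartan matrix of $E_8$.

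There are $28$ roots of level $0$. The roots of positive level are the permutations of the following vectors, and with their negatives they account for all $240$ roots.
\[
\begin{array}{|c|l|c||c|l|c|}
\hline
\text{level}&\text{root}&\text{number}&\text{level}&\text{root}&\text{number}\\ \hline
1&(10;100;10000)&30&4&(22;211;11110)&15\\
2&(11;110;11000)&30&5&(32;221;11111)&6\\
3&(21;111;11100)&20&6&(33;222;21111)&5\\ \hline
\end{array}
\]

Let $W=G_{19}$ and put $\alpha_\chi=(m^\chi_{\Omega,r})\in Q$. Only the identity and the reflections contribute to $b_{\chi,\psi}$. There are $62$ reflecting lines and $e_\Omega|\Omega|=60$, so
\[
3600\,b_{\chi,\psi}=(2-62)\chi(1)\psi(1)+60\,\alpha_\chi\cdot\alpha_\psi=60\,(\alpha_\chi,\alpha_\psi).
\]

There are $118$ reflections, and each of the $59$ non-trivial cosets of $Z$ contains at most two. Hence $\dim V^w$ sums to $2$ over every coset of $Z$. If $\chi$ and $\psi$ have the same central character, then $\chi(w)\psi(w^{-1})$ is constant on cosets, and we obtain $(\alpha_\chi,\alpha_\psi)=2\delta_{\chi,\psi}$.

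Thus $\alpha_\chi$ is a root, and $\chi$ is determined by $\alpha_\chi$ and its central character. The root determines the determinant of the representation, so it leaves at most $|\alpha_\chi|$ choices for the central character. Since
\[
\sum_{|\alpha|>0}|\alpha|^3=30+240+540+960+750+1080=|W|,
\]
every root of positive level is of the form $\alpha_\chi$.

By \eqref{eq:dk} and Theorem~\ref{theo:hyp}, the equations of the hyperplanes are the vectors $|\beta|\alpha-|\alpha|\beta$, for distinct non-orthogonal roots $\alpha,\beta$ of positive level. Such a vector spans the line of level $0$ in the plane of a subsystem of type $A_2$.

If this subsystem contains a root of level $0$, we get a hyperplane $k_{\Omega,r}=k_{\Omega,r'}$. All of these arise from roots of level $1$.

Otherwise the subsystem contains roots $\alpha,\gamma$ with $(\alpha,\gamma)=1$ and $0<|\alpha|\le|\gamma|/2$. For each of the nine possible pairs of levels, the decreasing representatives in the table have scalar product $1$. By the rearrangement inequality, any pair with scalar product $1$ can be put into decreasing order simultaneously. Computing $|\gamma|\alpha-|\alpha|\gamma$ gives the nine rows, up to scalars.

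Finally, let $W$ be one of the subgroups, and extend its parameters by zero. The Satake isomorphism \cite[Theo.~3.1]{EG} shows that the Calogero--Moser space of $G_{19}$ is the quotient of that of $W$ by $Z$. As $Z$ acts through $\CM^\times$, the two spaces have the same number of $\CM^\times$-fixed points. By Corollary~\ref{coro:ordinary}(a), this number drops on the parameter space of $W$ exactly along those hyperplanes of $G_{19}$ which do not contain that space. Counting the resulting vectors up to scalars gives the second table.
\end{proof}

\begin{coro}
For $W=G_{21}$, the variety $(V\times V^*)/W$ has exactly $92$ $\QM$-factorial terminalizations.
\end{coro}

\begin{proof}
Let $y$ be the difference of the two parameters for $e_\Omega=2$, and let $k_0,k_1,k_2$ be the other parameters. We must count the chambers in the cone $y>0$, $k_0>k_1>k_2$. The wall $k_0-k_1=k_1-k_2$ cuts this cone into two halves, which are exchanged by the symmetry $(k_0,k_1,k_2)\mapsto(-k_2,-k_1,-k_0)$.

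In one half, normalize $k_1-k_2=1$ and $k_0-k_1=1+x$ with $x>0$. The hyperplanes meeting the quadrant $x,y>0$ are the following $19$ lines $y=\lambda x+\mu$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
\lambda&2&\frac32&\frac43&1&\frac23&\frac12&0&-\frac12\\ \hline
\mu&3&2,\frac52&2&0,\frac12,1,\frac32,2,\frac52,3&0,2&-\frac12,0,\frac32,2&1&\frac12\\ \hline
\end{array}
\]
Exactly $26$ pairs of these lines cross inside the quadrant, at the distinct points
\begin{gather*}
(\tfrac13,\tfrac13),\ (\tfrac37,\tfrac27),\ (\tfrac12,\tfrac14),\ (\tfrac12,1),\ (1,1),\ (1,2),\ (1,\tfrac52),\ (1,\tfrac72),\ (1,4),\\
(\tfrac32,1),\ (\tfrac32,3),\ (\tfrac32,4),\ (2,1),\ (2,\tfrac52),\ (2,3),\ (2,5),\ (3,1),\ (3,3),\\
(3,\tfrac72),\ (3,4),\ (3,6),\ (4,4),\ (\tfrac92,5),\ (6,6),\ (9,6),\ (12,8).
\end{gather*}
So each half contains $1+19+26=46$ chambers.
\end{proof}

\begin{thebibliography}{GGOR}

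\bibitem[AnKu]{AK} {\sc H. H. Andersen \& U. Kulkarni},
\emph{Sum formulas for reductive algebraic groups}, Adv. Math. \textbf{217} (2008), 419--447.

\bibitem[BaCh]{BC} {\sc M. Balagovi\'c \& H. Chen},
\emph{Representations of rational Cherednik algebras in positive characteristic}, J. Pure Appl. Algebra \textbf{217} (2013), 716--740.

\bibitem[Bel1]{Bel1} {\sc G. Bellamy},
\emph{The Calogero--Moser partition for $G(m,d,n)$}, Nagoya Math. J. \textbf{207} (2012), 47--77.

\bibitem[Bel2]{Bel2} {\sc G. Bellamy},
\emph{Counting resolutions of symplectic quotient singularities}, Compos. Math. \textbf{152} (2016), 99--114.

\bibitem[BeMa]{BM} {\sc G. Bellamy \& M. Martino},
\emph{On the smoothness of centres of rational Cherednik algebras in positive characteristic}, Glasg. Math. J. \textbf{55A} (2013), 27--54.

\bibitem[BST]{BST} {\sc G. Bellamy, T. Schedler \& U. Thiel},
\emph{Hyperplane arrangements associated to symplectic quotient singularities}, Banach Center Publ. \textbf{116} (2018), 25--45.

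\bibitem[BoRo]{BR} {\sc C. Bonnaf\'e \& R. Rouquier},
\emph{Cherednik algebras and Calogero--Moser cells}, arXiv:1708.09764.

\bibitem[BoTh]{BT} {\sc C. Bonnaf\'e \& U. Thiel},
\emph{Computational aspects of Calogero--Moser spaces}, arXiv:2112.15495.

\bibitem[CCPP]{CCPP} {\sc E. Chavli, M. Chlouveraki, G. Pfeiffer \& K. Psaromiligkos},
\emph{The BMM symmetrising trace conjecture holds for all complex reflection groups}, arXiv:2611.21912.

\bibitem[Chl]{Chl} {\sc M. Chlouveraki},
\emph{Blocks and families for cyclotomic Hecke algebras}, Lecture Notes in Math. \textbf{1981}, Springer, 2009.

\bibitem[DuOp]{DO} {\sc C. F. Dunkl \& E. M. Opdam},
\emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. \textbf{86} (2003), 70--108.

\bibitem[EtGi]{EG} {\sc P. Etingof \& V. Ginzburg},
\emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002), 243--348.

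\bibitem[EtRa]{ER} {\sc P. Etingof \& E. Rains},
\emph{Central extensions of preprojective algebras, the quantum Heisenberg algebra, and 2-dimensional complex reflection groups}, J. Algebra \textbf{299} (2006), 570--588.

\bibitem[GePf]{GP} {\sc M. Geck \& G. Pfeiffer},
\emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[GGOR]{GGOR} {\sc V. Ginzburg, N. Guay, E. Opdam \& R. Rouquier},
\emph{On the category $\OC$ for rational Cherednik algebras}, Invent. Math. \textbf{154} (2003), 617--651.

\bibitem[Gor]{Gor} {\sc I. Gordon},
\emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. \textbf{35} (2003), 321--336.

\bibitem[GoMa]{GM} {\sc I. Gordon \& M. Martino},
\emph{Calogero--Moser space, restricted rational Cherednik algebras and two-sided cells}, Math. Res. Lett. \textbf{16} (2009), 255--262.

\bibitem[LyMa]{LM} {\sc S. Lyle \& A. Mathas},
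\emph{Blocks of cyclotomic Hecke algebras}, Adv. Math. \textbf{216} (2007), 854--878.

\bibitem[Mal1]{Mal1} {\sc G. Malle},
\emph{On the rationality and fake degrees of characters of cyclotomic algebras}, J. Math. Sci. Univ. Tokyo \textbf{6} (1999), 647--677.

\bibitem[Mal2]{Mal2} {\sc G. Malle},
\emph{On the generic degrees of cyclotomic algebras}, Represent. Theory \textbf{4} (2000), 342--369.

\bibitem[Mar1]{Mar1} {\sc M. Martino},
\emph{The Calogero--Moser partition and Rouquier families for complex reflection groups}, J. Algebra \textbf{323} (2010), 193--205.

\bibitem[Mar2]{Mar2} {\sc M. Martino},
\emph{Blocks of restricted rational Cherednik algebras for $G(m,d,n)$}, J. Algebra \textbf{397} (2014), 209--224.

\bibitem[Nam]{Nam} {\sc Y. Namikawa},
\emph{Poisson deformations and birational geometry}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 339--359.

\bibitem[Thi1]{Thi1} {\sc U. Thiel},
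\emph{A counter-example to Martino's conjecture about generic Calogero--Moser families}, Algebr. Represent. Theory \textbf{17} (2014), 1323--1348.

\bibitem[Thi2]{Thi2} {\sc U. Thiel},
\emph{Blocks in flat families of finite-dimensional algebras}, Pacific J. Math. \textbf{295} (2018), 191--240.

\end{thebibliography}

\end{document}
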